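\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\N}{\mathbb{N}}
\newcommand{\toba}{\mathcal{B}}
\newcommand{\wtoba}{\widetilde{\mathcal{B}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wA}{\widetilde{\mathcal{A}}}
\newcommand{\wL}{\widetilde{\mathcal{L}}}
\newcommand{\wH}{\widetilde{\mathcal{H}}}
\newcommand{\wq}{\widetilde{q}}
\newcommand{\HV}{\mathtt{HV}_1}
\newcommand{\FK}{\mathtt{FK}_3}
\newcommand{\bsl}{\boldsymbol{\lambda}}
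\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\can}{\operatorname{can}}

\begin{document}

\title[The liftings of $\HV$]{Pointed Hopf algebras with infinitesimal braiding $\HV$: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Yetter-Drinfeld module $\HV$ is the sum of the Fomin-Kirillov braiding of dimension three and a point. Angiono and Sanmarco classified the liftings of its Nichols algebra and showed that they are cocycle deformations. We give a short proof of their theorem, including the defining relations and generation in degree one. No computer calculation is needed. The required Galois objects are shown to be non-zero by tensoring three explicit modules.
\end{abstract}
\maketitle

\section{Introduction}

The Lifting Method of Andruskiewitsch and Schneider \cite{AS2} divides the classification of finite-dimensional pointed Hopf algebras with group $\Gamma$ into four problems:
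\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item find the Yetter-Drinfeld modules $V$ over $\Gamma$ whose Nichols algebra $\toba(V)$ is finite-dimensional;
\item find defining relations for $\toba(V)$;
\item decide whether infinitesimal braiding $V$ forces $\gr L\simeq\toba(V)\#\ku\Gamma$;
\item list the \emph{liftings}, that is, the Hopf algebras $L$ with $\gr L\simeq\toba(V)\#\ku\Gamma$.
\end{enumerate}
All four are solved for abelian groups; see \cite{An,AnG} and the references there. For non-abelian groups, Heckenberger and Vendramin \cite{HV} solved (a) in rank two. One of their examples, called $\HV$, has a Nichols algebra of dimension $10368$. Angiono and Sanmarco \cite{AnS} solved (b), (c) and (d) for it. Their main theorem says that the liftings form a family $\cL(\bsl)$ with four parameters, and that each is a cocycle deformation of $\toba(\HV)\#\ku\Gamma$. Other decomposable braidings have since been treated along the same lines \cite{ALS,AGu}.

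The crux is to show that certain algebras given by generators and relations are not zero. In \cite{AnS} this is done along five strata of relations. The argument uses \texttt{GAP} three times, the cleft objects of the Fomin-Kirillov algebra, a long computation showing that the relation $z$ of degree $18$ is skew central, and a second centrality argument in the deformed algebra.

We reprove the theorem, for every group and every principal realization allowed in \cite{AnS}, without these ingredients. Three observations replace them.
\begin{itemize}[leftmargin=*]
\item The commutation rules between root vectors all come from one quantum Serre relation, by applying $\ad x_h$ repeatedly (\S\ref{sec:nichols}).
\item The root vectors generate a quadratic algebra with an evident representation by $2\times2$ matrices. It yields a module on which $z$ acts by a prescribed scalar (\S\ref{sec:prenichols}).
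\item Deformation parameters add up in tensor products of modules. So they can be realized separately, and no commutator of $z$ with $x_4$ is ever computed (\S\ref{sec:liftings}).
\end{itemize}
The main result is Theorem \ref{thm:main}. In \S\ref{subsec:gen} we also settle (c), without the classification lists of Nichols algebras invoked in \cite{AnS}. Besides general Hopf algebra theory, we import only the presentation of the Fomin-Kirillov algebra and the number $10368$, both of which are also inputs in \cite{AnS}.

The statements, the relations and the formulas of \S\ref{subsec:elements} are due to \cite{AnS}, although no result of that paper is assumed. Constructing liftings from quotients of Galois objects is the method of \cite{Gu,Ma,A+}, and Lemma \ref{lem:descent} is an elementary case of it. The proof that the list is exhaustive follows \cite{AAG,AnS}. The smash product in Proposition \ref{pro:module} is modelled on the decomposition of Nichols algebras in \cite{AHS}. Lemma \ref{lem:slope} is a form of the subquotient method of \cite{H,AAH}. Clifford algebras were used to study deformations of the Fomin-Kirillov algebra in \cite{HV2}.

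\section{Preliminaries}

\subsection{Notation}
The field $\ku$ is algebraically closed of characteristic zero. We write $\langle S\rangle$ for the ideal and $\ku\langle S\rangle$ for the subalgebra generated by $S$. For a group-like element $g$ of a Hopf algebra $L$, let $\cP_{g,1}(L)=\{w:\Delta(w)=w\ot1+g\ot w\}$.

\subsection{Nichols algebras}\label{subsec:nichols}
We refer to \cite{AS2}. Let $V$ be a Yetter-Drinfeld module over a group $\Gamma$, with a basis of elements $x_m$ of degree $g_m\in\Gamma$. A \emph{pre-Nichols algebra} of $V$ is a graded quotient Hopf algebra of $T(V)$, in the category of Yetter-Drinfeld modules, with $V$ in degree one. It surjects onto $\toba(V)$. In any such algebra we put $(\ad x_m)w=x_mw-(g_m\cdot w)x_m$. This extends to an action of the algebra on itself, and
\begin{align}\label{eq:leibniz}
(\ad x_m)(ww')=((\ad x_m)w)\,w'+(g_m\cdot w)\,(\ad x_m)w'.
\end{align}
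Let $\partial_m(w)\ot x_m$ be the term of $\Delta(w)$ with right factor $x_m$. Then $\partial_m(ww')=w\,\partial_m(w')+\partial_m(w)(g_m\cdot w')$. A homogeneous element of $\toba(V)$ of positive degree is zero if every $\partial_m$ kills it.

If $w$ has degree $g\in\Gamma$ and $g\cdot w=qw$, we call $q=q(w)$ the \emph{label} of $w$. A non-zero primitive element of label $1$ generates a polynomial algebra.

\subsection{Galois objects and cocycle deformations}
A non-zero $(L,H)$-bicomodule algebra $A$, with coactions $\delta\colon A\to L\ot A$ and $\rho\colon A\to A\ot H$, is \emph{biGalois} if the maps
\begin{align*}
\can(w\ot w')&=(w\ot1)\rho(w'), & \can'(w\ot w')&=\delta(w)(1\ot w')
\end{align*}
from $A\ot A$ to $A\ot H$ and to $L\ot A$ are bijective. Its coinvariants are then the scalars. Moreover,
\begin{align*}
\tau&=\can^{-1}(1\ot-)\colon H\to A^{\rm op}\ot A, &
\tau'&=\can'^{-1}(-\ot1)\colon L\to A\ot A^{\rm op}
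\end{align*}
are algebra maps.

We use two standard facts. First, if there is a convolution invertible colinear map $\gamma\colon H\to A$ with $\gamma(1)=1$, then $A$ is called \emph{cleft}, and $\gamma$ identifies $A$ with $H$ twisted on one side by the cocycle $\sigma(b,b')=\gamma(b_{(1)})\gamma(b'_{(1)})\gamma^{-1}(b_{(2)}b'_{(2)})$ \cite[\S7.2]{Mo}. Second, by \cite[\S3]{S}, the pair $(L,\delta)$ is determined by $(A,\rho)$; one writes $L\simeq L(A,H)$. In the cleft case there is a Hopf algebra isomorphism $f\colon H_\sigma\to L$ with $\delta\gamma=(f\ot\gamma)\Delta$. Here the \emph{cocycle deformation} $H_\sigma$ is the coalgebra $H$ with the product $\sigma(b_{(1)},b'_{(1)})\,b_{(2)}b'_{(2)}\,\sigma^{-1}(b_{(3)},b'_{(3)})$.

Let $\cT=T(V)\#\ku\Gamma$. We denote an element of $\cT$ and its images in quotients by the same letter. A \emph{Galois triple} $(L,A,H)$ consists of quotient Hopf algebras $L$, $H$ and a quotient algebra $A$ of $\cT$, such that $\Delta$ induces on $A$ the structure of an $(L,H)$-biGalois object. For example, $(\cT,\cT,\cT)$ is a Galois triple.

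\begin{lemma}\label{lem:descent}
Let $(L,A,H)$ be a Galois triple. Consider a family of tuples $(a,y,b,g,\mu)\in L\times A\times H\times\Gamma\times\ku$, each satisfying
\begin{align}\label{eq:descent}
\delta(y)&=a\ot1+g\ot y, & \rho(y)&=y\ot1+g\ot b.
\end{align}
Then $a$ and $b$ are $(g,1)$-primitive. If $A'=A/\langle y-\mu\rangle\neq0$, then
$$\big(L/\langle a-\mu(1-g)\rangle,\ A',\ H/\langle b\rangle\big)$$
is a Galois triple. The ideals are generated by the whole family.
\end{lemma}

\begin{proof}
The first claim follows from coassociativity, so the two outer quotients are Hopf algebras. The coactions descend to $A'$, because
\begin{align*}
\delta(y-\mu)&=(a-\mu(1-g))\ot1+g\ot(y-\mu), \\
\rho(y-\mu)&=(y-\mu)\ot1+g\ot b.
\end{align*}
By applying $\can$ and $\can'$ one sees that
\begin{align*}
\tau(b)&=g^{-1}\ot y-g^{-1}y\ot1, &
\tau'(a-\mu(1-g))&=(y-\mu)\ot1-g\ot g^{-1}(y-\mu).
\end{align*}
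Both vanish in $A'\ot A'$. Hence the algebra maps $\tau$ and $\tau'$ descend to the quotients, and so do $\can^{-1}$ and $\can'^{-1}$.
\end{proof}

\begin{lemma}\label{lem:cleft}
Let $(L,A,H)$ be a Galois triple, where $H=B\#\ku\Gamma$ for a pre-Nichols algebra $B$ of $V$.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item $A$ is cleft, by a map $\gamma$ with $\gamma(g)=g$ for all $g\in\Gamma$.
\item If $B=\toba(V)$, then $L$ is a cocycle deformation of $H$ and a lifting of $\toba(V)$. The elements $g$ and $x_mg$, $g\in\Gamma$, span the first term $L_1$ of its coradical filtration.
\end{enumerate}
\end{lemma}

\begin{proof}
The $H$-comodule $A$ is injective, being a direct summand of $A\ot A\simeq A\ot H$. So the colinear map $g\mapsto g$, $x_mg\mapsto x_mg$ extends to a colinear map $\gamma\colon H\to A$. It is convolution invertible on the coradical $\ku\Gamma$, hence on $H$ \cite[Lemma 5.2.10]{Mo}. This proves (a).

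Let $f\colon H_\sigma\to L$ be as above. The equality $\delta\gamma=(f\ot\gamma)\Delta$ gives $f(g)=g$ and $f(x_mg)=x_mg$. Since $\sigma=1$ on $\Gamma\times\Gamma$, the products of $H_\sigma$ and $H$ agree up to terms of lower degree. In case (b), $H$ is coradically graded, so $\gr H_\sigma=H$.
\end{proof}

\section{The Nichols algebra $\toba(\HV)$}\label{sec:nichols}

\subsection{Principal realizations}\label{subsec:realization}
Fix a primitive cube root of unity $\omega$ and scalars $q_1,q_2$ with $q_1q_2=-\omega$. Let $\Gamma$ be a group with a central element $g_4$ and a conjugacy class $\{g_1,g_2,g_3\}$ such that
\begin{align*}
g_h^2&=g_l^2, & g_hg_l&=g_{2h-l}\,g_h, & h,l&\in\{1,2,3\},
\end{align*}
where these indices are read modulo $3$. Write $gg_mg^{-1}=g_{g\triangleright m}$. From now on $V=\HV$ is a Yetter-Drinfeld module with basis $x_1,\dots,x_4$, where $x_m$ has degree $g_m$, the action has the form $g\cdot x_m=\chi_m(g)x_{g\triangleright m}$, and
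\begin{align}\label{eq:action}
g_h\cdot x_l&=-x_{2h-l}, & g_h\cdot x_4&=q_1x_4, & g_4\cdot x_l&=q_2x_l, & g_4\cdot x_4&=-\omega^2x_4.
\end{align}
This is the notion of principal realization used in \cite[\S3.2]{AnS}.

Let $V_1$ be the span of $x_1,x_2,x_3$. Each $g\in\Gamma$ is the product of an element of the subgroup generated by $g_1,g_2,g_3$ and an element centralizing that subgroup. The latter acts on $V_1$ by a scalar. Hence $\chi_1=\chi_2=\chi_3$ is a character, which we call $\chi$. Clearly $\chi_4$ is a character too.

Throughout, $h\in\{1,2,3\}$ is arbitrary and $(i,j,k)$ is an arbitrary ordering of $1,2,3$. Note that $g_ig_j=g_jg_k=g_kg_i$, and that this element permutes the indices by $i\mapsto j\mapsto k\mapsto i$. We give $T(V)$ the bidegree in which $V_1$ has degree $(1,0)$ and $x_4$ has degree $(0,1)$.

We take the following two facts from the literature.
\begin{enumerate}[leftmargin=*,label=\rm{(F\arabic*)}]
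\item\label{F1} \cite{FK,MS} The algebra $\FK=\toba(V_1)$ is defined by the relations $x_h^2=0$ and $x_ix_j+x_jx_k+x_kx_i=0$. It has dimension $12$ and top degree $4$.
\item\label{F2} \cite[Example 1.10, Theorem 8.2]{HV} $\dim\toba(V)=10368=6\cdot12^3$.
\end{enumerate}

\subsection{Some elements of the tensor algebra}\label{subsec:elements}
Set
\begin{gather*}
v_h=(\ad x_h)x_4,\qquad u_{hl}=(\ad x_h)v_l,\qquad u=u_{12},\qquad u'=u_{13},\\
r_{ijk}=x_ix_j+x_jx_k+x_kx_i,\qquad s_h=x_4v_h-q_2v_hx_4,\qquad p_{ijk}=u_{ij}-\omega u_{jk},\\
z=(uu')^3+(u'u)^3.
\end{gather*}
An element $g\in\Gamma$ acts on $v_h$, $u_{hl}$, $r_{ijk}$, $s_h$ and $p_{ijk}$ by permuting the indices and multiplying by $\chi^m\chi_4^n(g)$, where $(m,n)$ is the bidegree. In particular:
\begin{align}\label{eq:shift}
g_ig_jg_4 \text{ acts on the $u_{hl}$ as $-\omega$ times the shift } i\mapsto j\mapsto k\mapsto i.
\end{align}

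The elements $x_h^2$, $r_{ijk}$ and $x_4^6$ are primitive of label $1$. The element $s_h=-q_1(\ad x_4)^2x_h$ is a quantum Serre element, as $\chi_4(g_4)q_1q_2=1$. So it is primitive, and its label is $-\omega$. Expanding $v_h=x_hx_4-q_1x_4x_h$ and $u_{ij}=x_iv_j+q_1v_kx_i$ gives
\begin{align}
\Delta(v_h)&=v_h\ot1+1\ot v_h-\omega^2x_h\ot x_4,\notag\\
\Delta(u_{ij})&=u_{ij}\ot1+1\ot u_{ij}+x_i\ot v_j+\omega x_j\ot v_k+\omega^2x_k\ot v_i\label{eq:Delta-u}\\
&\qquad+(x_kx_i-\omega^2x_ix_j)\ot x_4,\notag\\
\Delta(p_{ijk})&=p_{ijk}\ot1+1\ot p_{ijk}+r_{ijk}\ot x_4.\label{eq:Delta-p}
\end{align}
Therefore
$$\wtoba=T(V)/\langle x_h^2,\ r_{ijk},\ s_h,\ p_{ijk}\rangle$$
is a pre-Nichols algebra. In it, $u_{12},u_{23},u_{31}$ agree up to powers of $\omega$, and so do $u_{13},u_{32},u_{21}$. Thus each of $u$, $u'$ is proportional to some $u_{ij}$ with $i$ prescribed, and also to some $u_{ij}$ with $j$ prescribed.

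\subsection{Defining relations}

\begin{lemma}\label{lem:rules}
The following identities hold in $\wtoba$:
\begin{gather}
u_{hh}=0,\qquad(\ad x_h)u_{ij}=0,\qquad(\ad x_h)x_4^6=0,\label{eq:ad}\\
v_h^2=0,\qquad v_iv_j+v_jv_k+v_kv_i=0,\qquad u_{ij}^2=0,\label{eq:quadratic}\\
u_{ij}v_j=q_1v_ku_{ij},\qquad q_2u_{ij}x_4-q_1x_4u_{ij}=v_iv_j-\omega v_kv_i.\label{eq:exchange}
\end{gather}
Moreover $\wtoba=\ku\langle x_4\rangle\,\ku\langle v_1,v_2,v_3\rangle\,\ku\langle u,u'\rangle\,\ku\langle V_1\rangle$.
\end{lemma}

\begin{proof}
We have $(\ad x_h)^2=0$, and every $u_{ij}$ is proportional to some $u_{hl}$. This gives the first two identities in \eqref{eq:ad}. The third follows from $s_h=0$, since $q_1q_2$ is a primitive sixth root of unity:
$$(\ad x_h)x_4^6=\sum_{m=0}^5q_1^m\,x_4^mv_hx_4^{5-m}=q_2^{-5}\sum_{m=0}^5(q_1q_2)^m\,x_4^5v_h=0.$$

Now apply $\ad x_i$ to $x_4v_h=q_2v_hx_4$. By \eqref{eq:leibniz},
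$$q_2u_{ih}x_4-q_1x_4u_{ih}=v_iv_h-\omega v_{2i-h}v_i.$$
For $h=i$ this says $v_i^2=0$. For $h=j$ it is the second identity in \eqref{eq:exchange}. As $u_{ij}=\omega u_{jk}$, we deduce $v_iv_j-\omega v_kv_i=\omega(v_jv_k-\omega v_iv_j)$, that is, $v_iv_j+v_jv_k+v_kv_i=0$. Applying $\ad x_i$ to $v_j^2=0$ gives $u_{ij}v_j=q_1v_ku_{ij}$. Applying $\ad x_j$ to this gives $0=q_1u_{jk}u_{ij}$, so $u_{ij}^2=0$.

The span $U$ of $x_4,v_1,v_2,v_3,u,u'$ is stable under $\Gamma$ and all $\ad x_h$. Hence $\wtoba=\ku\langle U\rangle\,\ku\langle V_1\rangle$. The relations $s_h=0$ and \eqref{eq:exchange} let us move $x_4$ to the left of the $v$'s and the $u$'s, and the $v$'s to the left of the $u$'s. The only extra terms have fewer letters $u,u'$. The last claim follows by induction on the number of these letters, and then on the number of inversions.
\end{proof}

\begin{theorem}\label{thm:presentation}
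We have $\toba(V)=\wtoba/\langle x_4^6,z\rangle$. The elements $uu'$ and $u'u$ are linearly independent in $\toba(V)$.
\end{theorem}

\begin{proof}
The primitive element $x_4^6$ vanishes in $\toba(V)$. We show that $z$ does too. By \eqref{eq:Delta-u}, each $\partial_h$ kills $u$ and $u'$, hence $z$. Also $f=\partial_4(u)$ and $f'=\partial_4(u')$ lie in $V_1^2$ and have degrees $g_1g_2$ and $g_1g_3$.

By \eqref{eq:ad}, $fw=(g_1g_2\cdot w)f$ for $w\in\ku\langle u,u'\rangle$, and similarly for $f'$. So $\partial_4$ acts on a word in $u,u'$ as a sum over its letters: the letter is deleted, its $\Gamma$-degree acts on the letters to its right, and $f$ or $f'$ is appended. By \eqref{eq:shift}, the degree of either letter acts by $-1$ on that letter and by $-\omega^2$ on the other. Deleting an inner letter of an alternating word creates a square, which is zero. Hence
$$\partial_4(z)=\big((-\omega^2)^3(-1)^2+1\big)\big(u'uu'uu'\,f+uu'uu'u\,f'\big)=0.$$

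Thus $\wtoba/\langle x_4^6,z\rangle$ surjects onto $\toba(V)$. In this quotient, the four subalgebras of Lemma \ref{lem:rules} have dimensions at most $6$, $12$, $12$ and $12$. For the second and the fourth use \ref{F1} and \eqref{eq:quadratic}. The third is spanned by the eleven alternating words of length at most $5$ together with $(uu')^3$, because $uz=u'z=0$ kills the longer ones. By \ref{F2}, the surjection is bijective and all four bounds are attained.
\end{proof}

\section{Pre-Nichols algebras of $\HV$}\label{sec:prenichols}

\subsection{The relation of top degree}
The element $z$ has bidegree $(12,6)$, and its $\Gamma$-degree is the central element $g_z=g_1^{12}g_4^6$. Put $\chi_z=\chi^{12}\chi_4^6$. In $\wtoba$, each $g\in\Gamma$ permutes $u$ and $u'$, up to the factor $\chi^2\chi_4(g)$ and powers of $\omega$. Together with \eqref{eq:ad} this gives
\begin{align}\label{eq:z}
g\cdot z&=\chi_z(g)z, & (\ad x_h)z&=0.
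\end{align}
The label of $z$ is $\chi_z(g_z)=(q_1q_2)^{72}=1$.

\begin{lemma}\label{lem:primitive}
The element $z$ is primitive in $\wtoba$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:presentation}, the kernel of $\wtoba\to\toba(V)$ agrees with $\langle x_4^6\rangle$ in total degrees below $18$. So $w=\Delta(z)-z\ot1-1\ot z$ lies in $\langle x_4^6\rangle\ot\wtoba+\wtoba\ot\langle x_4^6\rangle$. Now $w$ has degree $6$ in $x_4$, and $x_4^6$ skew commutes with $V_1$ by \eqref{eq:ad}. Hence
$$w\in x_4^6\FK\ot\FK+\FK\ot x_4^6\FK.$$
This space has degree at most $8$ in $V_1$, while $w$ has degree $12$. So $w=0$.
\end{proof}

Let $\wH=\wtoba\#\ku\Gamma$. The next result is the key to the existence of the liftings.

\begin{pro}\label{pro:module}
Let $\mu\in\ku$, with $\mu=0$ unless $\chi_z=\varepsilon$. Then $\wH/\langle x_4^6,\ z-\mu\rangle\neq0$.
\end{pro}

\begin{proof}
The Hopf algebra $\cF=\FK\#\ku\Gamma$ acts on the algebra $\toba(V)$ by the adjoint action. The span $U\subset\toba(V)$ of $x_4,v_1,v_2,v_3,u,u'$ is a submodule. Let $R$ be the kernel of the multiplication $U\ot U\to\toba(V)$. Then $K=T(U)/\langle R\rangle$ is an $\cF$-module algebra, and we form the smash product $K\#\cF$.

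Consider the algebra map $\cT\to K\#\cF$ that sends $x_h$ and $g\in\Gamma$ to themselves in $\cF$, and $x_4$ to $x_4\in U$. It sends $v_h$ and $u_{ij}$ to the elements of $U$ with the same names. So it kills $p_{ijk}$. It also kills $s_h$, because $x_4\ot v_h-q_2v_h\ot x_4\in R$. We obtain an algebra map $\wH\to K\#\cF$, and it suffices to show that $x_4^6$ and $z-\mu$ generate a proper ideal of $K\#\cF$.

The space $R$ is bigraded. Its component of bidegree $(4,2)$ is spanned by $u\ot u$ and $u'\ot u'$, by Theorem \ref{thm:presentation}. Every monomial of another bidegree contains $x_4$ or some $v_h$. Choose $\nu$ with $\nu^3=\mu$. Then
\begin{align*}
x_4,\,v_h&\mapsto0, & u&\mapsto\begin{pmatrix}0&\nu\\0&0\end{pmatrix}, & u'&\mapsto\begin{pmatrix}0&0\\1&0\end{pmatrix}
\end{align*}
defines an algebra map $\theta\colon K\to M_2(\ku)$, which kills $x_4^6$ and $z-\mu$.

Let $w$ be either of these two elements. By \eqref{eq:ad}, \eqref{eq:z} and the assumption on $\mu$, we have $\cF w=w\cF$. So the ideal of $K\#\cF$ generated by $w$ is $KwK\cF$. It is contained in the proper subspace $(\ker\theta)\ot\cF$.
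\end{proof}

\subsection{Generation in degree one}\label{subsec:gen}
This subsection is needed only for the last sentence of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:slope}
Let $X$, $Y$ be Yetter-Drinfeld modules over a group, and let $P$ be a finite-dimensional pre-Nichols algebra of $X\oplus Y$. Assume that $P$ is bigraded, with $X$ in degree $(1,0)$ and $Y$ in degree $(0,1)$. Let $n\ge0$ and $M=(\ad X)^nY\subset P$. Then $\dim\toba(M)<\infty$.
\end{lemma}

\begin{proof}
By induction on $n$, each $w\in M$ satisfies
$$\Delta(w)-w\ot1-1\ot w\in\textstyle\bigoplus_{m\geq1}P_{(m,0)}\ot P.$$
Give $P_{(m,m')}$ the weight $m-nm'$, and let $P^t$ be the part of weight $t$. Then $\Delta(M)$ lies in the subalgebra $\bigoplus_{t\geq0}P^t\ot P^{-t}$ of the braided tensor square. The projection of this subalgebra onto $P^0\ot P^0$ is an algebra map. Composing $\Delta$ with it, we get a comultiplication on $\ku\langle M\rangle$ for which $M$ is primitive. Thus $\ku\langle M\rangle$, graded by the degree in $Y$, is a finite-dimensional pre-Nichols algebra of $M$.
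\end{proof}

Suppose that $X=\ku e$ and $Y=\ku e'$ span a space of diagonal type, and let $\wq(e,e')$ be the scalar by which $c^2$ acts on $e\ot e'$. The coproduct of $(\ad e)e'$ contains $(1-\wq(e,e'))\,e\ot e'$, and the label of $(\ad e)e'$ is $q(e)q(e')\wq(e,e')$. So, under the hypotheses of the lemma,
\begin{align}\label{eq:criterion}
\wq(e,e')\neq1\quad\Longrightarrow\quad(\ad e)e'\neq0\ \text{ and }\ q(e)\,q(e')\,\wq(e,e')\neq1.
\end{align}

\begin{theorem}\label{thm:generation}
The only finite-dimensional pre-Nichols algebra of $V$ is $\toba(V)$. Every finite-dimensional pointed Hopf algebra with group $\Gamma$ and infinitesimal braiding $V$ is a lifting of $\toba(V)$.
\end{theorem}

\begin{proof}
Let $P$ be a finite-dimensional pre-Nichols algebra of $V$. Passing to the graded object of the filtration by the degree in $x_4$ preserves the dimension, so we may assume that $P$ is bigraded. The primitive elements $x_h^2$, $r_{ijk}$ and $x_4^6$ have label $1$, so they vanish in $P$.

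Suppose that $s_h\neq0$. Then $\ku\langle x_h,s_h\rangle$ is a bigraded pre-Nichols algebra of diagonal type, with $q(x_h)=-1$, $q(s_h)=-\omega$ and $\wq(x_h,s_h)=\omega^2$. This contradicts \eqref{eq:criterion}.

Suppose next that some $p_{ijk}\neq0$. Then all of them are non-zero, as $\Gamma$ permutes them transitively up to scalars. The space $M=(\ad V_1)^2x_4$ contains
\begin{align*}
t&=u_{12}-\omega^2u_{23}, & p&=p_{123}, & p'&=p_{132},
\end{align*}
of degrees $d$, $d$, $d'$, where $d=g_1g_2g_4$ and $d'=g_1g_3g_4$. Here $t\neq0$, since its image in $\toba(V)$ is $(1-\omega)u$.

We have $u_{ij}+u_{jk}+u_{ki}=(\ad r_{ijk})x_4=0$. So, for $\alpha\in\{\omega,\omega^2\}$, the shift $i\mapsto j\mapsto k\mapsto i$ multiplies $u_{ij}-\alpha u_{jk}$ by $\alpha$. By \eqref{eq:shift}, the commuting elements $d$ and $d'$ act by the following scalars:
$$\begin{array}{c|ccc} & t & p & p'\\ \hline d & -1 & -\omega^2 & -1\\ d' & -\omega^2 & -1 & -\omega^2\end{array}$$
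Thus $t,p,p'$ are a basis of a subspace $N\subset M$ of diagonal type, and $\dim\toba(N)<\infty$ by Lemma \ref{lem:slope}.

As $\wq(t,p)=\wq(t,p')=\omega^2$, the elements $e=(\ad t)p$ and $e'=(\ad t)p'$ of $\toba(N)$ are non-zero. By Lemma \ref{lem:slope} again, their span has a finite-dimensional Nichols algebra. But the table gives $q(e)=q(e')=\wq(e,e')=\omega$, which contradicts \eqref{eq:criterion}.

Hence $P$ is a quotient of $\wtoba$. By Lemma \ref{lem:primitive}, $z$ is primitive of label $1$ in $P$, so it vanishes. Theorem \ref{thm:presentation} now gives $P=\toba(V)$.

For the second claim, write $\gr L=B\#\ku\Gamma$ for the given Hopf algebra $L$. The graded dual of $B$ is a pre-Nichols algebra of $V^*$ \cite[Lemma 5.5]{AS1}. The dual basis of $V^*$, with degrees $g_m^{-1}$, again satisfies the assumptions of \S\ref{subsec:realization}. By the first claim, $\dim B=10368$. So $B$ equals its subalgebra $\toba(V)$.
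\end{proof}

\section{Liftings of $\HV$}\label{sec:liftings}

Let $\Lambda$ be the set of all $\bsl=(\lambda_1,\dots,\lambda_4)\in\ku^4$ such that
\begin{align*}
\lambda_1=\lambda_2&=0\ \text{ unless }\chi^2=\varepsilon, &
\lambda_3&=0\ \text{ unless }\chi_4^6=\varepsilon, &
\lambda_4&=0\ \text{ unless }\chi_z=\varepsilon.
\end{align*}
Let $\cR\subset\Lambda$ be defined by the further normalizations $\lambda_1=0$ if $g_1^2=1$, $\lambda_3=0$ if $g_4^6=1$, and $\lambda_4=0$ if $g_z=1$. Since $g_ig_j\neq1$, this is the parameter set of \cite{AnS}.

\subsection{The Galois objects}
Fix $\bsl\in\Lambda$. The following algebras depend only on $\lambda_1$ and $\lambda_2$:
\begin{align*}
\wL&=\cT/\langle x_h^2-\lambda_1(1-g_h^2),\ \ r_{ijk}-\lambda_2(1-g_ig_j),\ \ s_h,\ \ p_{ijk}-\lambda_2x_4\rangle,\\
\wA&=\cT/\langle x_h^2-\lambda_1,\ \ r_{ijk}-\lambda_2,\ \ s_h,\ \ p_{ijk}-\lambda_2x_4\rangle.
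\end{align*}
Any quotient of $T(V)$ by a $\Gamma$-stable ideal is a $\cT$-module, through left multiplication and the action of $\Gamma$. In this way
$$M=T(V)/\langle x_4,\ x_h^2-\lambda_1,\ r_{ijk}-\lambda_2\rangle$$
is an $\wA$-module. It is non-zero. Indeed, $x_1,x_2\mapsto e$ and $x_3\mapsto e'$ define an algebra map from $M$ onto the four-dimensional Clifford algebra with relations $e^2=e'^2=\lambda_1$ and $ee'+e'e=\lambda_2-\lambda_1$. In particular $\wA\neq0$.

\begin{lemma}\label{lem:triple}
$(\wL,\wA,\wH)$ is a Galois triple.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:descent} twice. Both times the quotient algebra is non-zero, as it surjects onto $\wA$. First apply it to $(\cT,\cT,\cT)$, with $a=y=b$ running over $x_h^2$, $r_{ijk}$, $s_h$, and with $\mu=\lambda_1,\lambda_2,0$ respectively.

Now let $w=p_{ijk}-\lambda_2x_4$ and $g=g_ig_jg_4$. By \eqref{eq:Delta-p}, in $\cT$ we have
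\begin{align}\label{eq:Delta-w}
\begin{aligned}
\Delta(w)&=w\ot1+g\ot p_{ijk}+(r_{ijk}-\lambda_2)g_4\ot x_4\\
&=w\ot1+g\ot w+\big(r_{ijk}-\lambda_2(1-g_ig_j)\big)g_4\ot x_4.
\end{aligned}
\end{align}
So the triple just obtained satisfies \eqref{eq:descent} with $a=y=w$ and $b=p_{ijk}$. Apply the lemma again, with $\mu=0$.
\end{proof}

The algebras $\wL$, $\wA$, $\wH$ are graded by the degree in $x_4$, and both coactions respect this grading.

\begin{lemma}\label{lem:top}
There are a unique $y\in\wA$ of degree $6$ in $x_4$ and a unique $a\in\wL$ such that
\begin{align*}
\rho(y)&=y\ot1+g_z\ot z, & \delta(y)&=a\ot1+g_z\ot y.
\end{align*}
Moreover $a\in\cP_{g_z,1}(\wL)$, and $gag^{-1}=\chi_z(g)a$ for all $g\in\Gamma$.
\end{lemma}

\begin{proof}
Take $\gamma\colon\wH\to\wA$ as in Lemma \ref{lem:cleft}. By Lemma \ref{lem:primitive}, $\gamma(z)$ solves the first equation, and hence so does its component $y$ of degree $6$. Two solutions differ by a coinvariant, that is, by a scalar. So $y$ is unique.

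As the coactions commute, $\delta(y)-g_z\ot y$ is coinvariant for $\id\ot\rho$. It therefore has the form $a\ot1$, and $a$ is skew-primitive by Lemma \ref{lem:descent}. Finally, uniqueness and \eqref{eq:z} give $gyg^{-1}=\chi_z(g)y$. Applying $\delta$ gives the same rule for $a$.
\end{proof}

We define
\begin{align*}
\cL(\bsl)&=\wL/\langle x_4^6-\lambda_3(1-g_4^6),\ \ a-\lambda_4(1-g_z)\rangle,\\
\cA(\bsl)&=\wA/\langle x_4^6-\lambda_3,\ \ y-\lambda_4\rangle.
\end{align*}

\begin{remark}
These are the algebras of \cite[\S5]{AnS}. There $v_h$ and $u_{ij}$ are written $x_{h4}$ and $x_{ij4}$, and $\wL$, $\wA$ are called $\cL_4(\bsl)$, $\cA_4(\bsl)$. Fewer relations are listed there, but conjugation by $\Gamma$ yields the rest. The top relation appears as $(uu'+\omega^2u'u)^3$, which equals $z$ in $\wtoba$ by \eqref{eq:quadratic}.

In place of $y$, that paper uses the image of $z$ under a $\Gamma$-linear section. This image is $y+\kappa$ for a scalar $\kappa$, which is zero unless $\chi_z=\varepsilon$. Correspondingly, $a$ is replaced by $a+\kappa(1-g_z)$. The effect is to replace $\lambda_4$ by $\lambda_4-\kappa$, which preserves $\Lambda$. So Theorem \ref{thm:main} covers every such choice of section.
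\end{remark}

\begin{pro}\label{pro:nonzero}
$\cA(\bsl)\neq0$ for every $\bsl\in\Lambda$.
\end{pro}

\begin{proof}
Besides the $\wA$-module $M$, consider the $\wH$-modules
\begin{align*}
M'&=T(V)/\langle x_1,x_2,x_3,\ x_4^6-\lambda_3\rangle, & M''&=\wH/\langle x_4^6,\ z-\lambda_4\rangle.
\end{align*}
The first has dimension $6$, and the second is non-zero by Proposition \ref{pro:module}. On $M$, the elements $x_4^6$ and $y$ act by zero, since they have positive degree in $x_4$. The pair $(x_4^6,z)$ acts by $(\lambda_3,0)$ on $M'$ and by $(0,\lambda_4)$ on $M''$.

Let $\wA$ act on $M\ot M'\ot M''$ through $(\id\ot\Delta)\rho$. Then
\begin{align*}
x_4^6&\ \text{ acts as }\ x_4^6\ot1\ot1+g_4^6\ot x_4^6\ot1+g_4^6\ot g_4^6\ot x_4^6=\lambda_3\,g_4^6\ot1\ot1,\\
y&\ \text{ acts as }\ y\ot1\ot1+g_z\ot z\ot1+g_z\ot g_z\ot z=\lambda_4\,g_z\ot g_z\ot1.
\end{align*}
If $\lambda_3$ or $\lambda_4$ is non-zero, then $q_1^6=\chi_4^6(g_1)=\chi_z(g_1)=1$, and hence $q_2^6=1$. By \eqref{eq:action}, $g_4^6$ and $g_z$ then act trivially on $V$, so also on $M$ and $M'$. In every case, $x_4^6$ acts by $\lambda_3$ and $y$ by $\lambda_4$. Thus $M\ot M'\ot M''$ is a non-zero $\cA(\bsl)$-module.
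\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $\HV$ be realized over a group $\Gamma$ as in \S\ref{subsec:realization}, and let $\bsl\in\Lambda$.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item $\cA(\bsl)$ is a cleft object of $\toba(\HV)\#\ku\Gamma$, and $\cL(\bsl)\simeq L(\cA(\bsl),\toba(\HV)\#\ku\Gamma)$.
\item $\cL(\bsl)$ is a lifting of $\toba(\HV)$ over $\ku\Gamma$.
\item $\cL(\bsl)$ is a cocycle deformation of $\toba(\HV)\#\ku\Gamma$.
\end{enumerate}
Conversely, every lifting of $\toba(\HV)$ over $\ku\Gamma$ is isomorphic to $\cL(\bsl)$ for some $\bsl\in\cR$. In particular, this holds for every finite-dimensional pointed Hopf algebra with group $\Gamma$ and infinitesimal braiding $\HV$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:descent} to $(\wL,\wA,\wH)$, with the tuples $(x_4^6,x_4^6,x_4^6,g_4^6,\lambda_3)$ and $(a,y,z,g_z,\lambda_4)$. By Proposition \ref{pro:nonzero} and Theorem \ref{thm:presentation}, we find that $(\cL(\bsl),\cA(\bsl),\toba(V)\#\ku\Gamma)$ is a Galois triple. Lemma \ref{lem:cleft} then gives (a), (b) and (c).

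Let $L$ be a lifting. By the Taft-Wilson theorem \cite[Theorem 5.4.1]{Mo}, $\cP_{g,1}(L)/\ku(1-g)\simeq V_g$ for all $g\in\Gamma$, compatibly with conjugation. The space $V_g$ is zero or one of the lines $\ku x_m$, on which $g$ acts by $-1$ or $-\omega^2$. So each $x_m$ has a unique representative in $\cP_{g_m,1}(L)$ that is an eigenvector for conjugation by $g_m$. By uniqueness, these representatives span a copy of the $\Gamma$-module $V$. They define a Hopf algebra map $\phi\colon\cT\to L$, which is onto because $\gr L$ is generated in degrees $0$ and $1$.

The same description of $\cP_{g,1}(L)$ shows the following, for $w\in\cP_{g,1}(L)$ with $gwg^{-1}=qw$:
\begin{align}\label{eq:rigid}
w\in\ku(1-g)\ \text{ if }q=1;\qquad w=0\ \text{ if }q\notin\{1,-1,-\omega^2\}.
\end{align}
By the labels found in \S\ref{subsec:elements}, we get
\begin{align*}
\phi(s_h)&=0, & \phi(x_1^2)&=\lambda_1(1-g_1^2), & \phi(r_{123})&=\lambda_2(1-g_1g_2)
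\end{align*}
for some scalars $\lambda_1,\lambda_2$, where we choose $\lambda_1=0$ if $g_1^2=1$. Conjugation by the $g_h$ gives the corresponding relations for all $x_h^2$ and $r_{ijk}$. Conjugation by an arbitrary element of $\Gamma$ then shows that $\lambda_1=\lambda_2=0$ unless $\chi^2=\varepsilon$.

Next let $w=p_{ijk}-\lambda_2x_4$ and $g=g_ig_jg_4$. By \eqref{eq:Delta-w}, $\phi(w)\in\cP_{g,1}(L)$. Unlike the $g_m$, the element $g$ permutes $1,2,3$ cyclically. Hence $V_g=0$ and $\phi(w)\in\ku(1-g)$, so $\phi(w)$ commutes with $g$. On the other hand, $g^3wg^{-3}=(-\omega)^3w=-w$. This follows from \eqref{eq:shift}, since $\chi_4(g)=\chi^2\chi_4(g)=-\omega$ whenever $\lambda_2\neq0$. Therefore $\phi(w)=0$, and $\phi$ factors through $\wL$.

The skew-primitive elements $x_4^6$ and $a$ of $\wL$ commute with $g_4^6$ and $g_z$ respectively. By \eqref{eq:rigid},
\begin{align*}
\phi(x_4^6)&=\lambda_3(1-g_4^6), & \phi(a)&=\lambda_4(1-g_z),
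\end{align*}
where we take the scalar to be zero if the group element is $1$. Conjugation by $\Gamma$ and Lemma \ref{lem:top} show that $\bsl\in\cR$.

So $\phi$ induces a surjection $\cL(\bsl)\to L$. By Lemma \ref{lem:cleft}, $\cL(\bsl)_1$ is spanned by the elements $g$ and $x_mg$, and their images in $L$ are linearly independent. A coalgebra map that is injective on the first term of the coradical filtration is injective \cite[Theorem 5.3.1]{Mo}. Hence $\cL(\bsl)\simeq L$. The last assertion follows from Theorem \ref{thm:generation}.
\end{proof}

\end{document}
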